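\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ev}{ev}

\title{\MakeUppercase{Invariant circles and closed-string mirror symmetry for nodal curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jeffs, Yao and Zhao proved closed-string mirror symmetry for nodal curves of genus at least $2$ by means of an enumeration of holomorphic pairs of pants. We give a short proof that avoids this enumeration. It works over $\CC$ and for any number of nodes with homologically independent vanishing cycles. We read off the product on fixed point Floer cohomology from closed-open maps to circles invariant under the monodromy, and the only holomorphic curves we have to find are constant discs.
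\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

When a smooth curve degenerates to a nodal one, the monodromy $\phi$ is a product of Dehn twists, and the degeneration determines a class $S$ in the fixed point Floer cohomology of $\phi$. Following the categorical construction of \cite{Jef}, Jeffs, Yao and Zhao \cite{JYZ} define the symplectic cohomology of the nodal curve by inverting $S$. Their main theorem identifies this algebra with the cohomology of polyvector fields on a mirror configuration of rational curves.

Their proof rests on the computation of the pair-of-pants operations in \cite{YZ}. That paper confines pairs of pants to the twist region or its complement, and then enumerates them mod $2$ using gluing and Morse--Bott theory. In \cite{JYZ} the signs are fixed by comparison with the loop space of the circle, the class $S$ is computed, and the resulting ring is presented by generators and relations. The sequel \cite{JYZ2} extends the confinement step to higher dimensions.

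We replace this chain of arguments by one observation. A circle $L$ preserved by $\phi$ gives a ring homomorphism
\[
\rho_L:\bigoplus_{d\geq1}\HF^*(\phi^d)\longrightarrow H^*(L)[z^{\pm1}],
\]
which counts half-cylinders with boundary on $L$, weighted by winding number. To compute one coefficient of $\rho_L$, we slide $L$ until it lies in the fixed locus of $\phi^d$. The coefficient then becomes restriction in ordinary cohomology. The maps $\rho_L$ are jointly injective, so they determine the product. When $L$ is a vanishing cycle, $z$ is the coordinate on a component of the mirror and $\rho_L(S)$ is a nonzero multiple of $1+z$. Inverting $S$ thus punctures that component at $z=-1$.

The ingredients have well-known sources. The additive computation of $\HF^*(\phi^d)$ by separating Nielsen classes goes back to Seidel \cite{Sei96} and Gautschi \cite{Gau}; see also \cite{HS,CC}. The monotonicity argument follows \cite{Sei02}. Our confinement lemma, needed only for cylinders and half-cylinders, is a variant of \cite[Lemma 7.2]{AS} and \cite[Lemma 3.11]{HS}. The relation between half-cylinders and restriction is explained in \cite[\S5]{SeiB} and \cite{Alb}. Tonkonog \cite{Ton} uses closed-open maps with local systems to turn classes in symplectic cohomology into Laurent polynomials. A multiplicative twisted closed-open map appears in \cite[\S4]{JYZ} for exact manifolds, where it serves to justify the definition of symplectic cohomology. The index count in \S\ref{sec:seidel} is adapted from \cite[\S6]{JYZ}. We take definitions from \cite{JYZ,YZ}, but use none of their results.

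In \S\ref{sec:bmodel} we compute the $B$-model. We construct the maps $\rho_L$ in \S\ref{sec:co} and compute them in \S\ref{sec:computation}. In \S\ref{sec:seidel} we show that $S\neq0$, and in \S\ref{sec:amodel} we pass to the direct limit.

\subsection{Statement of results}

Let $(\Sigma,\omega)$ be a closed symplectic surface of genus $g\geq2$. Let $C_1,\dots,C_\ell$, with $\ell\geq1$, be disjoint simple closed curves whose homology classes are linearly independent. Write $\phi$ for the product of the Dehn twists along them and $\Sigma_g^0$ for the nodal curve obtained by collapsing them.

\begin{definition}[\cite{JYZ}]
The \textbf{Seidel class} $S\in\HF^0(\phi)$ counts holomorphic sections of the standard Lefschetz fibration over $\CC$ with vanishing cycles $C_1,\dots,C_\ell$ (see \S\ref{sec:seidel}). The \textbf{symplectic cohomology} of $\Sigma_g^0$ is
\[
\SH^*(\Sigma_g^0)=\varinjlim\big(\HF^*(\phi)\xrightarrow{\,S\,}\HF^*(\phi^2)\xrightarrow{\,S\,}\cdots\big),
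\]
with multiplication induced by the pair-of-pants product.
\end{definition}

The mirror is built from a connected trivalent graph $\Gamma$ with first Betti number $g$, and edges $e_1,\dots,e_\ell$ whose removal leaves a connected graph $\Gamma'$. One may take the dual graph of a pants decomposition containing the $C_i$, with $e_i$ dual to $C_i$. Take a copy of $\PP^1$ for each edge, with coordinate $z$ equal to $0$ and $\infty$ at the two ends. At each vertex, join the three branches like the coordinate axes in $\CC^3$. Finally remove a smooth point from the component of each $e_i$; after scaling $z$, this point is $-1$. Call the result $Z_g^0$.

\begin{definition}[\cite{JYZ}]
A vector field $P(z)\,z\partial_z$ on a component, with $P$ regular, has rotation numbers $P(0)$ at $0$ and $-P(\infty)$ at $\infty$. A collection of such fields is \textbf{balanced} if the three rotation numbers at each vertex add up to zero. Balanced vector fields form a sheaf $\tilde T$ on $Z_g^0$.
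\end{definition}

As in \cite[\S2]{JYZ}, $\wedge^k\tilde T$ stands for polyvector fields along the curve: it is $\cO$ for $k=0$, it is $\tilde T$ for $k=1$, and it is zero for $k\geq2$.

\begin{theorem}[\textbf{Closed-string mirror symmetry for nodal curves} \cite{JYZ}]\label{thm:main}
For all $g\geq2$ and all $C_1,\dots,C_\ell$ as above, there is an isomorphism of $\ZZ/2$-graded $\CC$-algebras
\[
\SH^*(\Sigma_g^0)\cong\bigoplus_{j+k\equiv *\ \mathrm{mod}\ 2}H^j(Z_g^0,\wedge^k\tilde T).
\]
\end{theorem}

We identify both sides with one explicit algebra. Choose disjoint annuli $N_i=[0,1]_x\times S^1_y$ with $C_i=\{x=1/2\}$, and write $\partial_0N_i,\partial_1N_i$ for their boundary circles. All circles $\{x=c\}$ are identified with $S^1$ by the coordinate $y$. Let $\Sigma'$ be the closure of $\Sigma\setminus\bigcup N_i$. Since the $C_i$ are independent, $\Sigma'$ is connected, of genus $g-\ell$. Put $\cA=\cO(\PP^1\setminus\{-1\})$ and
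\begin{equation}\label{eq:R}
R=\left\{(\alpha,P_1,\dots,P_\ell)\in H^*(\Sigma')\times\big(\cA\otimes H^*(S^1)\big)^\ell\ \middle|\
\begin{aligned}P_i(0)&=\alpha|_{\partial_0N_i}\\ P_i(\infty)&=\alpha|_{\partial_1N_i}\end{aligned}\right\},
\end{equation}
with componentwise product. Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:B} and~\ref{thm:A}.

\subsection*{Notation and Conventions}

Cohomology has complex coefficients, algebras are $\ZZ/2$-graded, and $S^1=\RR/\ZZ$. After scaling $\omega$, we assume $\omega=\dd x\wedge\dd y$ on each $N_i$. We take $\phi$ to be the identity on $\Sigma'$ and
\[
\phi(x,y)=(x,\,y-\tau(x))\quad\text{on }N_i.
\]
Here $\tau$ increases strictly from $0$ to $1$, all its derivatives vanish at the endpoints, and $\tau(1-x)=1-\tau(x)$. Since $\int_0^1\tau=1/2$, this map is Hamiltonian isotopic to the model in \cite{JYZ,YZ}.

We assume the usual foundations for perturbed holomorphic sections: generic transversality, Gromov--Floer compactness, gluing and coherent orientations \cite{Sei97,Sei03,SeiF}. The one further Floer-theoretic result we quote is the following \cite{PSS,Rit}.

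\begin{quote}
\textbf{PSS isomorphism.} Let $\widehat U$ be the completion of a Liouville domain $U$. Let $H$ be a nondegenerate Hamiltonian on $\widehat U$ which is linear at infinity, with positive slope less than every Reeb period. Then counting Floer planes whose centre lies on a given locally finite cycle defines an isomorphism $H^*(U)\to\HF^*(\widehat U,H)$.
\end{quote}

\section{$B$-model calculation}\label{sec:bmodel}

\begin{theorem}\label{thm:B}
The graded algebra $\bigoplus_{j,k}H^j(Z_g^0,\wedge^k\tilde T)$ is isomorphic to $R$.
\end{theorem}

\begin{proof}
We first describe $R$. Its even part is
\[
R^0=\{(P_i)\in\cA^\ell : \text{the $2\ell$ values $P_i(0),P_i(\infty)$ are all equal}\},
\]
and products of odd elements vanish. Regard $\CC$ as an $R^0$-module through the common value, and put
\[
M=\Big\{(P_i)\in\cA^\ell:\sum_iP_i(0)=\sum_iP_i(\infty)\Big\}.
\]
The restriction $H^1(\Sigma')\to H^1(\partial\Sigma')$ has kernel of dimension $2(g-\ell)$, and its image consists of the classes with total integral zero. Hence forgetting $\alpha$ maps the odd part $R^1$ onto $M$, with kernel $\CC^{2(g-\ell)}$. Choosing $\alpha$ as a linear function of the values $P_i(0),P_i(\infty)$ gives an $R^0$-linear splitting. Thus
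\begin{equation}\label{eq:odd}
R^1\cong M\oplus\CC^{2(g-\ell)}.
\end{equation}

Now let $\nu$ be the normalization map of $Z_g^0$. There are exact sequences of $\cO$-modules
\begin{gather*}
0\to\cO\to\nu_*\cO\to\bigoplus_v\CC^3/\CC(1,1,1)\to0,\\
0\to\tilde T\to\nu_*\cO\cdot z\partial_z\to\bigoplus_v\CC\to0,
\end{gather*}
where $v$ runs over the vertices. The maps on the right take the three values at $v$ and the sum of the rotation numbers at $v$, respectively. The components of the normalization are projective or affine lines, so $H^1(\nu_*\cO)=0$. A global section of $\nu_*\cO$ consists of a constant for each edge of $\Gamma'$ and a function $P_i\in\cA$ for each $e_i$.

The first sequence gives $H^0(\cO)=R^0$, because $\Gamma'$ is connected. The values $P_i(0),P_i(\infty)$ are arbitrary, so the edges $e_i$ contribute nothing to the cokernel. This leaves $H^1(\cO)=H^1(\Gamma')=\CC^{g-\ell}$.

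In the second sequence, the map on the constants is, up to sign, the boundary map of the graph $\Gamma'$. Its kernel is $H_1(\Gamma')=\CC^{g-\ell}$, and its image consists of the vectors with sum zero. A function with $P_1(0)\neq P_1(\infty)$ maps outside this image, so $H^1(\tilde T)=0$. A tuple $(P_i)$ extends to a balanced field exactly when it lies in $M$. Splitting as before gives $H^0(\tilde T)\cong M\oplus\CC^{g-\ell}$.

So the even part is $R^0$ and the odd part is the module \eqref{eq:odd}. Products of odd classes lie in $H^2(\cO)\oplus H^1(\tilde T)=0$.
\end{proof}

\begin{remark}
For $\ell=1$, the ring $R^0$ is that of an affine nodal cubic and $M=R^0$, in agreement with \cite{JYZ}. For $\ell\geq2$, the July 2023 version of that paper records the odd part of both sides as $R^0\oplus\CC^{2g-2}$. This should be replaced by \eqref{eq:odd}, whose torsion submodule has dimension $2g-2\ell$. The statement of Theorem~\ref{thm:main} is unaffected.
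\end{remark}

\section{Closed-open maps for invariant circles}\label{sec:co}

\subsection{Background on fixed point Floer cohomology}

Let $Y=(\RR\times\Sigma)/\big((t+1,p)\sim(t,\phi(p))\big)$ be the mapping torus of $\phi$. Write $\omega_Y$ for its closed $2$-form and $V$ for its vertical tangent bundle. Let $B$ be a Riemann surface with cylindrical ends, each carrying a weight $d\geq1$. Choose $f:B\to S^1$ with $f(s,t)=d\cdot t$ on each end of weight $d$. By a \textbf{solution} over $B$ we mean a finite-energy perturbed holomorphic section of the flat bundle $f^*Y$, which we also view as a map $B\to Y$.

Over a cylinder of weight $d$, a solution is a map $u:\RR^2\to\Sigma$ with
\begin{equation}\label{eq:floer}
u(s,t)=\phi^d(u(s,t+1)),\qquad \partial_su+J(\partial_tu-X_H)=0,
\end{equation}
where $\omega(X_H,\cdot)=\dd H$. These solutions define the differential of $\HF^*(\phi^d)$. Inputs are at negative ends, so that a minimum of a small Hamiltonian has degree $0$. The product counts solutions over a pair of pants with inputs of weights $m,n$ and output of weight $m+n$. These conventions agree with \cite{JYZ}.

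An \textbf{invariant circle} will mean either a circle $\{x=c\}\subset N_i$, or an oriented noncontractible embedded circle in the interior of $\Sigma'$. Such a circle $L$ sweeps out a torus $T_L\subset Y$ on which $\omega_Y$ vanishes. There is a projection $\eta:T_L\to L$, given by $\eta=y-\tau(c)t$ in the first case and by $T_L=S^1\times L$ in the second. When $B$ has a boundary circle, we require solutions to map it to $T_L$. The \textbf{winding number} of such a solution is $-\deg(\eta\circ u|_{\partial B})$.

No bubbling occurs, since $\pi_2(\Sigma)=\pi_2(\Sigma,L)=0$. The orientation of $L$ trivializes the linearized boundary condition. This orients the moduli spaces compatibly with gluing, exactly as when there is no monodromy. Compactness follows from the next lemma.

\begin{lemma}\label{lem:energy}
Solutions with given asymptotic orbits, index and winding number have bounded energy. The bound is uniform in $c$ for $L=\{x=c\}$.
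\end{lemma}

\begin{proof}
We have $\phi_*v-v=\pm\sum_i(v\cdot C_i)[C_i]$ on $H_1(\Sigma;\RR)$. By independence of the $C_i$, the invariant classes are those coming from $\Sigma'$. The Wang sequence then shows that $H_2(Y;\RR)$ is spanned by the fibre and by tori in $S^1\times\Sigma'$. Both $[\omega_Y]$ and $c_1(V)$ vanish on these tori, and $c_1(V)$ has degree $2-2g\neq0$ on the fibre. So $[\omega_Y]$ is a multiple of $c_1(V)$.

Take two solutions with the given data. Their boundary loops, if present, are homotopic in $T_L$. Joining them by a homotopy gives a $2$-cycle in $Y$, on which $c_1(V)$ vanishes because the indices agree. Hence the two solutions have the same value of $\int u^*\omega_Y$. The energy differs from this integral by bounded Hamiltonian terms. If the boundaries lie at levels $c$ and $c'$, with total weight $d$ and winding number $k$, the joining cylinder contributes the bounded area $\pm\int_c^{c'}(d\cdot\tau(x)-k)\,\dd x$.
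\end{proof}

\subsection{Counting half-cylinders}

Take $B=(-\infty,0]\times S^1$ with weight $d$, and put $\ev(u)=\eta(u(0,0))\in L$.

\begin{definition}
Let $a$ be a Floer cocycle for $\phi^d$ of parity $j\in\{0,1\}$. Consider the $(1-j)$-dimensional moduli spaces of solutions over $B$ with winding number $k$, weighted by the coefficients of their inputs in $a$. Their broken ends cancel, so $\ev$ maps them to a cycle in $L$. Define $\rho_L^k(a)\in H^j(L)$ to be its Poincar\'e dual. The \textbf{closed-open map} is $\rho_L=\sum_k\rho_L^k\,z^k$.
\end{definition}

Concretely, we count rigid solutions if $a$ is odd, and solutions with $\ev(u)$ equal to a generic point $q\in L$ if $a$ is even. By the usual cobordism argument, the result depends only on the class of $a$. It is also unchanged when we deform the perturbation data, the marked point, or $f$. Any two choices of $f$ on $B$ are homotopic relative to the end.

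\begin{proposition}\label{prop:co}
\leavevmode
\begin{enumerate}
\item For $L=\{x=c\}\subset N_i$, the map $\rho_L^k:\HF^*(\phi^d)\to H^*(S^1)$ is independent of $c\in[0,1]$.
\item For every invariant circle $L$, and all $a\in\HF^*(\phi^m)$ and $b\in\HF^*(\phi^n)$,
\[
\rho_L^k(ab)=\sum_{k_1+k_2=k}\rho_L^{k_1}(a)\,\rho_L^{k_2}(b).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $c$ vary in an interval, with $k$ fixed. By Lemma~\ref{lem:energy}, the parametrized moduli space is compact up to breaking at the input. Those ends cancel for a cocycle, so the counts at the two ends of the interval agree.

(2) For $0<r<1$, let $B_r$ be the closed unit disc with inputs of weights $m,n$ at $\pm ir$ and a marked point at $1$. As $r\to0$, it breaks into a pair of pants followed by a half-cylinder. As $r\to1$, it breaks into two half-cylinders, attached at boundary nodes to a middle disc which carries the marked point. Define $f$ and the perturbation data for small $r$ by gluing. Extend them over all $r$ so that, at $r=1$, both $f$ and the Hamiltonian term vanish on the middle disc. This is possible because that disc is contractible.

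Consider the one-dimensional space of pairs $(r,u)$, where $u$ is a solution over $B_r$ with inputs $a,b$ and winding number $k$. If $ab$ is even, we impose $\ev(u)=q$ at the marked point. Lemma~\ref{lem:energy} gives compactness up to breaking, and breaking at the inputs cancels. The ends at $r=0$ count $\rho_L^k(ab)$. At $r=1$ the middle component is a holomorphic disc with boundary on $L$, so it is constant and regular. These ends are therefore pairs of half-cylinders with the same value of $\ev$, whose winding numbers add up to $k$. They are finite in number, and they count the intersections of the cycles defining $\rho_L^{k_1}(a)$ and $\rho_L^{k_2}(b)$. Intersection is Poincar\'e dual to the cup product.
\end{proof}

\section{Computation of the closed-open maps}\label{sec:computation}

Fix $d\geq1$. For $0\leq k\leq d$, let $F_{i,k}\subset N_i$ be the circle where $\tau(x)=k/d$. The components of $\Fix(\phi^d)$ are the circles $F_{i,k}$ with $0<k<d$, together with $\Sigma'$, whose boundary circles are $F_{i,0}$ and $F_{i,d}$.

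Since $\chi(\Sigma')=2-2g<0$, we can give $\Sigma'$ a hyperbolic metric with geodesic boundary. Choose simple closed geodesics $L_1,\dots,L_{2(g-\ell)}$ in its interior which, together with the boundary circles, span $H_1(\Sigma')$.

\begin{theorem}\label{thm:co}
There is an isomorphism of graded vector spaces $\HF^*(\phi^d)\cong H^*(\Fix(\phi^d))$ under which
\[
\rho_{C_i}(a)=\sum_{k=0}^d a|_{F_{i,k}}\,z^k,\qquad \rho_{L_j}(a)=a|_{L_j}.
\]
\end{theorem}

We prove this by localizing near each component of the fixed locus.

\subsection{Lifts to the universal cover}

In the universal cover $\widetilde\Sigma$, call a component of the preimage of $\Sigma'$ a \emph{sheet}, and a component of the preimage of some $N_i$ a \emph{strip}. Sheets and strips are the vertices of a tree, whose edges are their common boundaries. A \emph{line} is a component of the preimage of some $L_j$ or of some circle $\{x=c\}$.

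\begin{lemma}\label{lem:lift}
Let $\psi:\widetilde\Sigma\to\widetilde\Sigma$ be a lift of $\phi^d$ which has a fixed point. Then $\Fix(\psi)$ is connected. Every $\psi$-invariant line lies in $\Fix(\psi)$ or in a strip that meets $\Fix(\psi)$.
\end{lemma}

\begin{proof}
A sheet or strip containing a fixed point or an invariant line is invariant. On an invariant strip,
\begin{equation}\label{eq:strip}
\psi(x,y)=(x,\,y+k-d\cdot\tau(x))\quad\text{for some }k\in\ZZ,
\end{equation}
so the fixed points there form at most one line. On an invariant sheet, $\psi$ is a deck transformation over $\Sigma'$. If it is nontrivial, it has no fixed point and preserves only one geodesic. Hence a sheet containing a fixed point, or two invariant lines, is fixed pointwise.

Let $p$ be a fixed point, and let $X$ be another fixed point or an invariant line. Take a shortest path in the tree whose first vertex contains $p$ and whose last vertex contains $X$. Since $\psi$ preserves both ends, it preserves every vertex and edge of the path. By minimality, each sheet on the path contains a fixed point or two distinct invariant lines, and so is fixed pointwise. Each strip on the path contains $p$ or adjoins such a sheet. This proves the assertion about lines.

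If $X$ is a point and the path has more than one vertex, then a strip on the path has fixed points at two different values of $x$, which is impossible. So $p$ and $X$ lie in one sheet or strip, where the fixed set is connected.
\end{proof}

\subsection{Localization}

Thicken the components $F$ of $\Fix(\phi^d)$ to pairwise disjoint compact neighbourhoods $U_F$, bounded by circles $\{x=c\}$. On $U_F$, the map $\phi^d$ is the time-one flow of a Hamiltonian $h$ which vanishes on $F$ and satisfies $h'(x)=d\cdot\tau(x)-k$ next to $F_{i,k}$. Thus $h$ increases towards $\partial U_F$, with outward slope in $(0,1)$. Extend $h$ to the completion $\widehat U_F$ as a function of $x$, keeping the outward slope in $(0,1)$ and making it small and constant at infinity. This creates no new one-periodic orbits.

On both cylinders and half-cylinders we use equation \eqref{eq:floer}, with $H$ small, independent of $s$, and supported in the interiors of the $U_F$. Every generator is then close to a constant path in some $F$. For generic $H$, the generators are nondegenerate and none is contained in a circle $F_{i,k}$ or $L_j$. Half-cylinders with boundary on these circles then have $\partial_su\not\equiv0$, so we can achieve transversality by varying $J$. Inside $U_F$, composing $u(s,t)$ with the time-$t$ flow of $h$ turns \eqref{eq:floer} into the ordinary Floer equation for a perturbation of $h$.

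\begin{lemma}\label{lem:confine}
The following solutions are contained in $U_F$:
\begin{enumerate}
\item cylinders with input in $U_F$;
\item half-cylinders with boundary on $F_{i,k}\subset F$ and winding number $k$, or with boundary on $L_j\subset F$ and winding number $0$.
\end{enumerate}
The same holds for the corresponding solutions in $\widehat U_F$.
\end{lemma}

\begin{proof}
Lift $u$ to a map $\tilde u$ into $\widetilde\Sigma$. Then $\tilde u(s,t)=\psi(\tilde u(s,t+1))$ for some lift $\psi$ of $\phi^d$. Each asymptotic orbit of $\tilde u$ is close to a fixed point of $\psi$. In case (2), the condition on the winding number says that $\psi$ fixes the boundary line pointwise. By Lemma~\ref{lem:lift}, $\Fix(\psi)$ is connected. Hence the asymptotic orbits and the boundary of $\tilde u$ lie in the interior of a single component $\widetilde U$ of the preimage of $U_F$.

The complement of $\widetilde U$ is a union of half-planes. Each is $\psi$-invariant, because $\psi$ acts on $\widetilde U$ by the lifted flow of $h$. Suppose $\tilde u$ enters one of them. By Sard's theorem, $\tilde u$ crosses transversely a line just outside $\widetilde U$, near which $H=0$. Let $Q$ be the closed half-plane beyond this line, and let $Y_Q$ be the mapping torus of $\psi|_Q$. Then $K=\tilde u^{-1}(Q)/\ZZ$ is a compact subsurface of the domain, and $\tilde u$ defines a map $(K,\partial K)\to(Y_Q,\partial Y_Q)$.

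The closed form $\Omega=\omega+\dd H\wedge\dd t$ on $Y_Q$ vanishes on $\partial Y_Q$. Also $H_2(Y_Q,\partial Y_Q)=0$, because $Q$ and $\partial Q$ are contractible. Therefore
\[
\int_K|\partial_su|^2\,\dd s\wedge\dd t=\int_K\tilde u^*\Omega=0 .
\]
So $\partial_s\tilde u=0$ wherever $\tilde u\in Q$. A path $s\mapsto\tilde u(s,t)$ which meets the interior of $Q$ is then constant. This contradicts its convergence to a point of $\widetilde U$.

The same argument applies in the universal cover of $\widehat U_F$, with the perturbed $h$ in place of $H$. The form $\Omega$ still vanishes on $\partial Y_Q$, since $h$ is constant along $\partial Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:co}]
By Lemma~\ref{lem:confine}(1), the Floer complex of $\phi^d$ is the direct sum of the Hamiltonian Floer complexes of the $\widehat U_F$. The PSS isomorphisms give
\[
\HF^*(\phi^d)\cong\bigoplus_FH^*(U_F)=H^*(\Fix(\phi^d)).
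\]

Suppose there is a half-cylinder with boundary on $L$ and winding number $k$. Its lift determines a map $\psi$ which has a fixed point and preserves a line over $L$, so Lemma~\ref{lem:lift} applies. If $L=L_j$, the line is fixed pointwise, and $k=0$. If $L=C_i$, then $\psi$ is given on the strip by \eqref{eq:strip}, with this value of $k$. It has a fixed point there, so $0\leq k\leq d$. By Proposition~\ref{prop:co}(1), we may then replace $C_i$ by $F_{i,k}$ to compute $\rho_{C_i}^k$.

In both cases $L$ now lies in a component $F$ of the fixed locus, and Lemma~\ref{lem:confine}(2) applies. Hence $\rho_L^k$ vanishes on the other summands. On the summand of $F$, it counts ordinary Floer half-cylinders in $\widehat U_F$ whose boundary is a contractible loop in $L$. Gluing on a PSS plane gives discs with boundary on $L$ and centre on a cycle dual to $a|_F$. Turn off the Hamiltonian term, as in \cite[\S5]{SeiB}. Since $\pi_2(\widehat U_F,L)=0$, only the constant discs remain, and they are regular. The resulting class is $a|_L$.
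\end{proof}

\section{Computation of the Seidel class}\label{sec:seidel}

The standard Lefschetz fibration $E\to\CC$ is obtained by inserting Seidel's local model \cite{Sei03} in each annulus $N_i$; compare \cite[\S3]{JYZ}. It has $\ell$ singular fibres, each with one node, and it contains the product $\CC\times\Sigma'$. Outside a disc it is the flat bundle with a positive end of weight $1$. The class $S$ counts its rigid perturbed holomorphic sections.

By Theorem~\ref{thm:co}, $\HF^0(\phi)=H^0(\Sigma')=\CC\cdot1$. So we need only show that $S$ is nonzero.

\begin{theorem}\label{thm:S}
We have $S=\lambda\cdot1$ for some $\lambda\neq0$.
\end{theorem}

\begin{proof}
Let $L$ be an invariant circle in the interior of $\Sigma'$, and let $D\subset\CC$ be a large closed disc. By gluing, $\rho_L^0(S)$ is the degree of $\ev$ on the one-dimensional space of sections of $E|_D$ with boundary on $\partial D\times L$ and winding number $0$.

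Up to homotopy, $E$ is $\Sigma$ with discs attached along the independent curves $C_i$. Hence $H_2(E;\ZZ)=\ZZ[\Sigma]$. Relative to $\partial D\times L$, a section of winding number $0$ is therefore homologous to a constant section plus $n[\Sigma]$ for some $n$. Its index is $1+n(4-4g)$, so only $n=0$ contributes, and in particular the energy is bounded. There are no bubbles, since the singular fibres are irreducible of geometric genus $g-1\geq1$. We may thus compute the degree with any data that are regular for this class. Choose no Hamiltonian term, and an almost complex structure which is a product on $D\times\Sigma'$.

For $p\in\operatorname{int}\Sigma'\setminus L$, the section $D\times\{p\}$ is holomorphic. It has intersection number $0$ with any section $u$ in our class, so by positivity of intersections it is disjoint from $u$. Hence the open set $u^{-1}(D\times\operatorname{int}\Sigma')$ equals the closed set $u^{-1}(D\times L)$. This set contains $\partial D$, so it is all of $D$. A holomorphic map $D\to\Sigma'$ with image in $L$ is constant.

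The constant sections form a copy of $L$. They are regular, since their linearization is the standard $\bar\partial$-operator on the disc with real boundary values. So $\rho_L^0(S)=\pm1$, and $S\neq0$.
\end{proof}

\section{$A$-model computation of symplectic cohomology}\label{sec:amodel}

\begin{theorem}\label{thm:A}
The graded algebra $\SH^*(\Sigma_g^0)$ is isomorphic to $R$.
\end{theorem}

\begin{proof}
For $d\geq1$ and $a\in\HF^*(\phi^d)=H^*(\Fix(\phi^d))$, put
\[
\Phi_d(a)=\lambda^{-d}\left(a|_{\Sigma'},\ \frac{\rho_{C_1}(a)}{(1+z)^d},\ \dots,\ \frac{\rho_{C_\ell}(a)}{(1+z)^d}\right).
\]
The functions $z^k/(1+z)^d$, for $0\leq k\leq d$, form a basis of the elements of $\cA$ with a pole of order at most $d$ at $-1$. The values at $0$ and $\infty$ are the coefficients for $k=0$ and $k=d$. By Theorem~\ref{thm:co}, $\Phi_d$ is therefore a linear isomorphism onto the subspace $R_{\leq d}\subset R$ in which every $P_i$ has a pole of order at most $d$.

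We claim that $\Phi_{m+n}(ab)=\Phi_m(a)\Phi_n(b)$. For the last $\ell$ entries this is Proposition~\ref{prop:co}(2). The first entry is determined by its restrictions to the $L_j$ and to the boundary circles of $\Sigma'$. These restrictions are $\lambda^{-d}\rho_{L_j}(a)$ and the values of the other entries at $0$ and $\infty$. All of them are multiplicative, which proves the claim.

By Theorems~\ref{thm:co} and~\ref{thm:S}, we have $\rho_{C_i}(S)=\lambda(1+z)$, and so $\Phi_1(S)=1$. Multiplication by $S$ thus corresponds to the inclusion $R_{\leq d}\subset R_{\leq d+1}$. The direct limit is the algebra $\bigcup_dR_{\leq d}=R$.
\end{proof}

Together with Theorem~\ref{thm:B}, this proves Theorem~\ref{thm:main}.

\begin{remark}
The product formulas of \cite{YZ}, as listed in \cite[\S5]{JYZ}, follow with their signs. For a single twist, the classes called $[e_k^d]$ and $[f^d]$ there correspond to $z^k$ and $1+z^d$. For example, the relation $[f^m][f^n]=[e_m^{m+n}]+[e_n^{m+n}]+[f^{m+n}]$ is the expansion of $(1+z^m)(1+z^n)$.
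\end{remark}

\end{document}
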